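\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand\norm[1]{\lVert #1 \rVert}
\newcommand\abs[1]{\lvert #1 \rvert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\allowdisplaybreaks
\title{Strong Competition and Uniqueness}
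\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We determine the competition matrices for which the strong competition limit of a Lotka--Volterra system is well posed.
Consider $k$ species governed by
\[
	\partial_t u_i-\dv(A_i\nabla u_i)=f_i(u_i)-\kappa u_i\sum_{j\ne i}a_{ij}u_j ,
\]
where each species has its own bounded, measurable, uniformly elliptic diffusion matrix $A_i(t,x)$.
As $\kappa\to\infty$ the species separate and solve a free boundary problem.
We show that this problem has a unique solution, which depends Lipschitz continuously in $L^1$ on its initial value, if
\[
	a_{ij}a_{jl}a_{li}=a_{ji}a_{lj}a_{il}
\]
for all distinct $i,j,l$. In this case the solutions of the system converge without passing to subsequences.
The condition is also necessary: whenever it fails, there is a Lipschitz initial value with a continuum of solutions, even for $A_i=\Id$ and $f_i=0$.
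The same dichotomy holds for the stationary Dirichlet problem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In this article we decide when the strong competition limit of a system of three or more species is determined by its initial value.
We consider the Lotka--Volterra system
\begin{equation}\label{eq:LV}
	\partial_t u_i-\dv(A_i\nabla u_i)=f_i(u_i)-\kappa u_i\sum_{j\ne i}a_{ij}u_j \quad (i=1,\dots,k)
\end{equation}
on a bounded open set $\Omega\subset\R^n$, where $a_{ij}>0$ (Section~\ref{sec:prelim} contains the exact assumptions).
As $\kappa\to\infty$, a subsequence of the solutions converges to nonnegative functions which satisfy $u_iu_j=0$ for $i\ne j$ and
\begin{equation}\label{eq:limit}
	0\le\mu_i\le\sum_{j\ne i}\frac{a_{ij}}{a_{ji}}\,\mu_j,
	\quad\text{where}\quad \mu_i:=f_i(u_i)+\dv(A_i\nabla u_i)-\partial_tu_i .
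\end{equation}
This is the parabolic form of the differential inequalities of Conti, Terracini and Verzini \cite{CTV05}.
We call such functions \emph{segregated solutions}.
If they are unique, then \eqref{eq:limit} describes the limit completely and the whole family converges.

For two species the inequalities yield a single equation, and the answer is classical (see also \cite{Eva80}).
\begin{theorem}[\cite{DHMP99}]
	Let $k=2$, let $\Omega$ be smooth, $A_i=d_i\Id$ with constants $d_i>0$, and let $f_i$ be logistic.
	Under Neumann boundary conditions the solutions of \eqref{eq:LV} converge as $\kappa\to\infty$.
	In the limit, $u_1-\frac{a_{12}}{a_{21}}u_2$ is the unique weak solution of a two-phase Stefan problem with zero latent heat.
\end{theorem}

For $k\ge3$ no linear combination of the equations eliminates the competition terms, and the interfaces form junctions; see \cite{EIM99} for an early study.
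Uniform estimates and the structure of the limit are investigated in \cite{CTV05, CKL09, DWZ11, DWZ12}, and for stationary solutions with different anisotropic diffusion matrices in \cite{ST23}.
Uniqueness theorems were obtained in \cite{CTV06} for three stationary species in the plane and in \cite{WZ10, AB17} for any number of species; see also the recent preprint \cite{Pre26} on the parabolic problem.
To our knowledge, all uniqueness results for $k\ge 3$ require, after a normalization, that the species diffuse by one and the same operator and that $(a_{ij})$ is symmetric.
Two questions remain.
The first concerns different diffusions. It arises already for $A_i=d_i\Id$, since the rates $d_i$ cannot be scaled out of the parabolic problem.
The second concerns asymmetric competition, which is known to produce spiraling interfaces \cite{TVZ19, SVZ26}.

We answer both. We call $(a_{ij})$ \emph{symmetrizable} if there are $\gamma_i>0$ with $\gamma_ia_{ij}=\gamma_ja_{ji}$ for $i\ne j$.
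In Section~\ref{sec:unique} we show that in this case any two segregated solutions satisfy
\begin{equation}\label{eq:contraction}
	\sum_{i=1}^k\gamma_i\norm{u_i(t)-v_i(t)}_{L^1(\Omega)}\le e^{Lt}\sum_{i=1}^k\gamma_i\norm{u_i^0-v_i^0}_{L^1(\Omega)} ,
\end{equation}
where $u^0$, $v^0$ are the initial values and $L$ is a one-sided Lipschitz constant of the $f_i$.
Under homogeneous boundary conditions, the matrices $A_i(t,x)$ may be merely measurable, non-symmetric and unrelated to each other, and no regularity of $\Omega$ is needed.

As in the $L^1$ theory of scalar equations \cite{Ott96, Car99}, we test with smooth approximations of the distance $\sum_i\abs{u_i-v_i}$.
These have to be compatible both with the inequalities \eqref{eq:limit} and with the different diffusions.
We achieve the latter at the price of violating the former on one range of small densities, and then average over many disjoint ranges.
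Neither continuity of the solutions nor any information on the free boundary is used.

In Section~\ref{sec:nec} we prove that symmetrizability is necessary.
For every other matrix, in every dimension, there is a Lipschitz initial value from which a continuum of segregated solutions starts (Theorem~\ref{thm:nonunique}).
In Section~\ref{sec:limit} we return to \eqref{eq:LV}.
We obtain convergence of the whole family for symmetrizable matrices, and we show that each of the solutions from Section~\ref{sec:nec} is a limit of solutions of \eqref{eq:LV}.

Section~\ref{sec:stationary} treats the stationary Dirichlet problem, and Section~\ref{sec:example} a model with logistic growth in a varying environment.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}

Let $\Omega\subset\R^n$ be nonempty, open and bounded, let $T>0$, $I:=(0,T)$ and $Q:=I\times\Omega$.
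The boundary condition is given by a closed subspace $V$ of $H^1(\Omega)$ which contains $H^1_0(\Omega)$ and satisfies
\begin{equation}\label{eq:ideal}
	v\in V,\ w\in H^1(\Omega),\ \abs w\le\abs v\quad\Longrightarrow\quad w\in V .
\end{equation}
Examples are $H^1(\Omega)$ (Neumann conditions), $H^1_0(\Omega)$ (Dirichlet conditions) and, if $\Omega$ is Lipschitz, the space of functions whose trace vanishes on a given part of $\partial\Omega$.
By $V_+$ we denote the nonnegative elements of $V$.
We often use that the gradients of two $H^1$ functions agree a.e.\ on the set where the functions agree.

Let $k\ge2$. For $i=1,\dots,k$ let $A_i\colon Q\to\R^{n\times n}$ be measurable with
\[
	\abs{A_i(t,x)\xi}\le M\abs\xi,\qquad A_i(t,x)\xi\cdot\xi\ge\alpha\abs\xi^2\qquad(\xi\in\R^n),
\]
where $M,\alpha>0$.
Let $f_i\colon Q\times[0,\infty)\to\R$ be measurable, and locally Lipschitz in the last variable uniformly on $Q$.
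We suppress $(t,x)$ in the notation and assume that for some $L\ge0$
\[
	f_i(0)=0,\qquad f_i(r)-f_i(s)\le L(r-s)\qquad(0\le s\le r).
\]
Finally let $a_{ij}>0$ for $i\ne j$.
This matrix is symmetrizable if and only if
\begin{equation}\label{eq:cycle}
	a_{ij}a_{jl}a_{li}=a_{ji}a_{lj}a_{il}\quad\text{for all distinct } i,j,l ;
\end{equation}
given \eqref{eq:cycle}, take $\gamma_1=1$ and $\gamma_j=a_{1j}/a_{j1}$.

Let $\R_+:=[0,\infty)$, let $e_1,\dots,e_k$ be the unit vectors of $\R^k$ and
\[
	\Sigma:=\{y\in\R_+^k: y_iy_j=0\text{ for }i\ne j\}.
\]
By $\Test(V)$ we denote the set of all nonnegative $\varphi\in H^1(Q)\cap L^2(I;V)$ which vanish for $t$ near $0$ and near $T$.
A function $u\in L^\infty(Q;\Sigma)\cap L^2(I;H^1(\Omega))^k$ is a \emph{segregated solution} if the functionals
\[
	\mu_i(\varphi):=\int_Q\big(u_i\,\partial_t\varphi-A_i\nabla u_i\cdot\nabla\varphi+f_i(u_i)\varphi\big)
\]
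satisfy
\begin{equation}\label{eq:S}
	0\le\mu_i(\varphi)\le\sum_{j\ne i}\frac{a_{ij}}{a_{ji}}\,\mu_j(\varphi)\qquad(\varphi\in\Test(V),\ i=1,\dots,k).
\end{equation}
It has the \emph{initial value} $u^0$ if $u(t)\to u^0$ in $L^1(\Omega)^k$ as $t\downarrow0$ outside a null set.
It satisfies the \emph{homogeneous boundary condition} if $u\in L^2(I;V)^k$.
For a second solution $v$ we write $\nu_i$ in place of $\mu_i$.

Fix a nonnegative $\rho\in C_c^\infty(0,1)$ with integral one and let $\rho_h:=h^{-1}\rho(\cdot/h)$.
For a function $g$ on $Q$ and $0<t<T-h$ we set $g^h(t):=\int\rho_h(s-t)g(s)\dd s$.
For $\psi\in H^1(\Omega)$ the value of $\mu_i$ at $\rho_h(\cdot-t)\psi$ is
\begin{equation}\label{eq:mollified}
	\mu_i^h(t;\psi):=\int_\Omega\big(-\partial_tu_i^h\,\psi-(A_i\nabla u_i)^h\cdot\nabla\psi+f_i(u_i)^h\psi\big)(t).
\end{equation}
Hence the functionals $\mu_i^h(t;\cdot)$ satisfy the inequalities \eqref{eq:S} on $V_+$.

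We also fix an odd nondecreasing $\beta\in C^\infty(\R)$ with $\beta=0$ on $[-1,1]$ and $\beta=1$ on $[2,\infty)$. For $\delta>0$ we set
\[
	\beta_\delta(s):=\beta(s/\delta),\qquad B_\delta(s):=\int_0^s\beta_\delta,\qquad N_\delta(s):=s-B_\delta(s).
\]
Then $0\le N_\delta\le2\delta$ on $\R_+$.
We need the following standard version of Kato's inequality. Its conclusion admits test functions without boundary condition.

\begin{lemma}\label{lem:kato}
	Let $A$ be one of the $A_i$, let $w\in L^2(I;V)$ and $g\in L^2(Q)$. If
	$\int_Q(w\,\partial_t\varphi-A\nabla w\cdot\nabla\varphi+g\varphi)\ge0$ for all $\varphi\in\Test(V)$, then
	\[
		\int_Q\big(w^+\partial_t\varphi-A\nabla w^+\cdot\nabla\varphi+\1_{\{w>0\}}g\varphi\big)\ge0\qquad(\varphi\in\Test(H^1(\Omega))).
	\]
\end{lemma}
\begin{proof}
	By truncation we may assume that $\varphi$ is bounded.
	By \eqref{eq:ideal} the function $\varphi(t)\beta_\delta^+(w^h(t))$ lies in $V_+$ for a.e.\ $t$.
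	We insert it in the mollified inequality, integrate over $t$ and let $h\to0$. This gives
	\[
		\int_Q\big(B_\delta(w^+)\partial_t\varphi-\beta_\delta^+(w)A\nabla w\cdot\nabla\varphi+\beta_\delta^+(w)g\varphi\big)
		\ge\int_Q\varphi\,(\beta_\delta^+)'(w)A\nabla w\cdot\nabla w\ge0 .
	\]
	Now let $\delta\to0$.
\end{proof}
For $g=0$ and $\varphi$ independent of $x$, the lemma shows that $\int_\Omega w^+(t)$ is nonincreasing outside a null set.
We refer to this as the \emph{comparison principle}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness of segregated solutions}\label{sec:unique}

Let $\Omega$, $V$, $A_i$ and $f_i$ be as in Section~\ref{sec:prelim}.
Throughout this section we suppose that $\gamma_ia_{ij}=\gamma_ja_{ji}$ for $i\ne j$, where $\gamma_i>0$.
The following theorem is our first main result.

\begin{theorem}\label{thm:contraction}
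	Let $u$ and $v$ be segregated solutions with initial values $u^0$ and $v^0$. Suppose that one of the following conditions holds.
	\begin{itemize}
		\item[(a)] $u,v\in L^2(I;V)^k$.
		\item[(b)] $u-v\in L^2(I;V)^k$ and $A_i=d_i\Id$ with constants $d_i>0$.
		\item[(c)] $u-v\in L^2(I;V)^k$, $V=H^1_0(\Omega)$, $\Omega$ is of class $C^2$ and the $A_i$ are Lipschitz in $x$, uniformly in $t$.
	\end{itemize}
	Then \eqref{eq:contraction} holds for a.e.\ $t\in I$. In particular, $u^0=v^0$ implies $u=v$.
\end{theorem}

Cases (b) and (c) allow inhomogeneous, time-dependent Dirichlet data.
All three cases follow from a Kato inequality for the system.

\begin{theorem}\label{thm:kato}
	Let $u$ and $v$ be segregated solutions and $w_i:=\gamma_i\abs{u_i-v_i}$.
	Suppose either that $\zeta\in V_+\cap L^\infty(\Omega)$, or that $\zeta=1$ and $u,v\in L^2(I;V)^k$. Then
	\begin{equation}\label{eq:kato}
		\frac{\mathrm d}{\mathrm dt}\sum_i\int_\Omega w_i\zeta+\sum_i\int_\Omega A_i\nabla w_i\cdot\nabla\zeta\le L\sum_i\int_\Omega w_i\zeta
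	\end{equation}
	in the sense of distributions on $I$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
	It suffices to show \eqref{eq:kato} for $\zeta=1$. In case (a) this is part of Theorem~\ref{thm:kato}.
	In the other cases $w_i\in L^2(I;V)$, and it is enough to find $\zeta_m\in V$ with $0\le\zeta_m\le1$, $\zeta_m\to1$ in $L^2(\Omega)$ and
	\begin{equation}\label{eq:cutoff}
		\liminf_{m\to\infty}\int_Q\chi\,A_i\nabla w_i\cdot\nabla\zeta_m\ge0\qquad(0\le\chi\in C_c^\infty(I)).
	\end{equation}

	In case (b) let $\zeta_m\in V$ solve $\int_\Omega\nabla\psi\cdot\nabla\zeta_m=m\int_\Omega\psi(1-\zeta_m)$ for all $\psi\in V$.
	Testing with $\zeta_m^-$ and $(\zeta_m-1)^+$ shows $0\le\zeta_m\le1$, and \eqref{eq:cutoff} follows.
	Moreover $\zeta_m=m(m-\Delta_V)^{-1}1\to1$, where $\Delta_V$ is the Laplacian with form domain $V$.

	In case (c) let $\phi\in C^2(\overline\Omega)$ be positive in $\Omega$ and equal to the distance from $\partial\Omega$ near $\partial\Omega$.
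	For $\zeta_m:=1-e^{-m\phi}$ an integration by parts gives
	\begin{align*}
		\int_\Omega A_i\nabla w_i\cdot\nabla\zeta_m
		&=\int_\Omega w_i\,me^{-m\phi}\big(mA_i\nabla\phi\cdot\nabla\phi-\dv(A_i^{\mathsf T}\nabla\phi)\big)\\
		&\ge-C\int_\Omega w_i\,me^{-m\phi}.
	\end{align*}
	We have $me^{-m\phi}\le1/\phi$, and $w_i/\phi\in L^2(Q)$ by Hardy's inequality. Thus \eqref{eq:cutoff} follows by dominated convergence.
\end{proof}

The rest of the section is devoted to Theorem~\ref{thm:kato}.
Replacing $u_i$, $v_i$ and $f_i$ by $\gamma_iu_i$, $\gamma_iv_i$ and $\gamma_if_i(\cdot/\gamma_i)$, we may assume that all $\gamma_i$ and all quotients $a_{ij}/a_{ji}$ equal $1$.
We fix $u$, $v$ and $\zeta$ as in the theorem and a nonnegative $\chi\in C_c^\infty(I)$.
For $\Phi=\Phi(y,z)\in C^2(\R^k\times\R^k)$ we define
\begin{align*}
	\E(\Phi):=-\int_Q\chi'\zeta\,\Phi
	&+\sum_i\int_Q\chi\big(A_i\nabla u_i\cdot\nabla(\zeta\Phi_{y_i})-f_i(u_i)\zeta\Phi_{y_i}\big)\\
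	&+\sum_i\int_Q\chi\big(A_i\nabla v_i\cdot\nabla(\zeta\Phi_{z_i})-f_i(v_i)\zeta\Phi_{z_i}\big),
\end{align*}
where $\Phi$ and its partial derivatives are evaluated at $(u,v)$. Note that $\E$ is linear. We have to show that
\[
	\E_0:=\sum_i\int_Q\big(-\chi'\zeta w_i+\chi A_i\nabla w_i\cdot\nabla\zeta-L\chi\zeta w_i\big)\le0 .
\]
We use three lemmas. The first one identifies the test functions for which \eqref{eq:S} gives a sign.

\begin{lemma}\label{lem:sign}
	Let $\varepsilon>0$ and let $\psi_1,\dots,\psi_k\in V$ satisfy $\psi_i+\psi_j\ge-2\varepsilon\zeta$ for $i\ne j$. Then
	\[
		\sum_i\mu_i^h(t;\psi_i)\ge-\varepsilon\sum_i\mu_i^h(t;\zeta)\qquad(0<t<T-h).
	\]
\end{lemma}
\begin{proof}
	We write $m_i:=\mu_i^h(t;\cdot)$.
	Let $g:=\frac12\max_{i\ne j}(\psi_i+\psi_j)^-$. Then $g\in V$ and $0\le g\le\varepsilon\zeta$.
	The functions $\phi_i:=\psi_i+g$ satisfy $\phi_i+\phi_j\ge0$ for $i\ne j$.
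	So at each point at most one of them is negative, and $\phi_i^+\ge\sum_{l\ne i}\phi_l^-$. By \eqref{eq:S},
	\[
		\sum_im_i(\phi_i)\ge\sum_l\Big(\sum_{i\ne l}m_i(\phi_l^-)-m_l(\phi_l^-)\Big)\ge0 .
	\]
	It remains to see that $m_i(\varepsilon\zeta-g)\ge0$.
	This follows from \eqref{eq:S} if $\zeta\in V$, and from Lemma~\ref{lem:kato} with $w=u_i$ if $u\in L^2(I;V)^k$.
\end{proof}

The next lemma is a chain rule. The mollified solutions do not take values in $\Sigma$.
Nevertheless, the sign condition has to be checked only where one argument vanishes and the other lies in $\Sigma$.

\begin{lemma}\label{lem:chain}
	Let $\varepsilon>0$ and let $\Phi\in C^2(\R^k\times\R^k)$ satisfy $\Phi(y,z)=\Phi(z,y)$, $\nabla\Phi(0,0)=0$ and
	\begin{equation}\label{eq:pair}
		\Phi_{y_i}(0,z)+\Phi_{y_j}(0,z)\ge-\varepsilon\qquad(z\in\Sigma,\ i\ne j).
	\end{equation}
	Then $\E(\Phi)\le\varepsilon\sum_i(\mu_i+\nu_i)(\chi\zeta)$.
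\end{lemma}
\begin{proof}
	Let $S(y):=\sum_iy_i$, $P(y):=\sum_{i<j}y_iy_j$ and
	\[
		G(y,z):=(1+S(z))P(y)+(1+S(y))P(z).
	\]
	Then $G_{y_i}(y,z)=(1+S(z))(S(y)-y_i)+P(z)$.
	Hence $\zeta G_{y_i}(u,v)$ and its gradient vanish a.e.\ on $\{u_i>0\}$, while $\nabla u_i$ and $f_i(u_i)$ vanish a.e.\ on $\{u_i=0\}$.
	The same applies to $G_{z_i}$ and $v_i$, and $G(u,v)=0$. Thus $\E(G)=0$.

	Choose $R$ such that $u$ and $v$ take values in $[0,R]^k$. On $[0,R]^{2k}$ we have
	\[
		G_{y_i}+G_{y_j}\ge S(y)+P(z)\ge0\qquad(i\ne j),
	\]
	and $S(y)+P(z)$ vanishes only on $\{0\}\times\Sigma$.
	By \eqref{eq:pair}, the compact subset of $[0,R]^{2k}$ on which $\Phi_{y_i}+\Phi_{y_j}\le-2\varepsilon$ does not meet $\{0\}\times\Sigma$.
	So for large $\Lambda>0$ the function $\Psi:=\Phi+\Lambda G$ satisfies
	\[
		\Psi_{y_i}+\Psi_{y_j}\ge-2\varepsilon\quad\text{and}\quad\Psi_{z_i}+\Psi_{z_j}\ge-2\varepsilon
		\quad\text{on }[0,R]^{2k}\qquad(i\ne j),
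	\]
	the second inequality by symmetry.

	Let $\psi_i:=\zeta\Psi_{y_i}(u^h,v^h)$ and $\tilde\psi_i:=\zeta\Psi_{z_i}(u^h,v^h)$.
	For each $t$ these functions lie in $H^1(\Omega)$.
	Their moduli are bounded by $C\zeta$ and, since $\nabla\Psi(0,0)=0$, by $CS(u^h+v^h)$.
	By \eqref{eq:ideal} they lie in $V$ under either hypothesis of Theorem~\ref{thm:kato}.
	For small $h$, Lemma~\ref{lem:sign} applied to $u$ and to $v$ yields
	\[
		-\sum_i\int_I\chi\big(\mu_i^h(t;\psi_i)+\nu_i^h(t;\tilde\psi_i)\big)\dd t
		\le\varepsilon\sum_i\int_I\chi\big(\mu_i^h(t;\zeta)+\nu_i^h(t;\zeta)\big)\dd t .
	\]
	By \eqref{eq:mollified}, the terms with time derivatives on the left add up to
	\[
		\int_Q\chi\zeta\,\partial_t\Psi(u^h,v^h)=-\int_Q\chi'\zeta\,\Psi(u^h,v^h).
	\]
	As $h\to0$, the uniformly bounded functions $u^h$, $v^h$ converge to $u$, $v$ in $L^2_{\mathrm{loc}}(I;H^1(\Omega))^k$.
	Since $\Psi\in C^2$, also $\psi_i\to\zeta\Psi_{y_i}(u,v)$ and $\tilde\psi_i\to\zeta\Psi_{z_i}(u,v)$ in $L^2_{\mathrm{loc}}(I;H^1(\Omega))$.
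	Hence the left-hand side tends to $\E(\Psi)=\E(\Phi)$, and the right-hand side to $\varepsilon\sum_i(\mu_i+\nu_i)(\chi\zeta)$.
\end{proof}

For $0<\delta<\eta$ we now consider the symmetric function
\[
	\Phi^{\delta,\eta}(y,z):=\sum_iB_\delta(y_i-z_i)+\sum_i\sum_{j\ne i}\big(N_\delta(y_i)\beta_\eta(z_j)+\beta_\eta(y_i)N_\delta(z_j)\big).
\]

\begin{lemma}\label{lem:entropy}
	The function $\Phi=\Phi^{\delta,\eta}$ satisfies $\nabla\Phi(0,0)=0$ and
	\begin{equation}\label{eq:defect}
		\Phi_{y_i}(0,z)+\Phi_{y_j}(0,z)\ge-\1_{(\delta,2\eta)}(\abs z)\qquad(z\in\Sigma,\ i\ne j).
	\end{equation}
	Moreover, $\liminf_{\delta\to0}\E(\Phi^{\delta,\eta})\ge\E_0$ for every $\eta>0$.
\end{lemma}
\begin{proof}
	We have
	\begin{equation}\label{eq:derivative}
		\Phi_{y_i}(y,z)=\beta_\delta(y_i-z_i)+\sum_{j\ne i}\big((1-\beta_\delta(y_i))\beta_\eta(z_j)+\beta_\eta'(y_i)N_\delta(z_j)\big).
	\end{equation}
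	At $(0,re_l)$ with $r\ge0$, this equals $-\beta_\delta(r)$ for $i=l$ and $\beta_\eta(r)$ for $i\ne l$.
	Since $\beta_\delta(r)=\beta_\eta(r)$ unless $\delta<r<2\eta$, the first two assertions follow.

	Now fix $\eta$ and let $\delta\to0$. Then $\Phi(u,v)\to\sum_iw_i$ uniformly.
	By \eqref{eq:derivative}, $\Phi_{y_i}(u,v)$ is uniformly bounded and converges to $\sgn(u_i-v_i)$ on $\{u_i>0\}$.
	In the same way $\Phi_{z_i}(u,v)\to-\sgn(u_i-v_i)$ on $\{v_i>0\}$. Therefore, in $L^2(Q)$,
	\begin{align*}
		\Phi_{y_i}A_i\nabla u_i+\Phi_{z_i}A_i\nabla v_i&\to A_i\nabla w_i,\\
		\Phi_{y_i}f_i(u_i)+\Phi_{z_i}f_i(v_i)&\to\sgn(u_i-v_i)\big(f_i(u_i)-f_i(v_i)\big)\le Lw_i .
	\end{align*}
	The only remaining term of $\E(\Phi)$ is $\int_Q\chi\zeta D$, where
	\[
		D:=\sum_i\big(A_i\nabla u_i\cdot\nabla[\Phi_{y_i}(u,v)]+A_i\nabla v_i\cdot\nabla[\Phi_{z_i}(u,v)]\big).
	\]
	We show that $D^-\to0$ in $L^1(Q)$. The set $Q$ is covered by the sets
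	\[
		E_i:=\{u_l=v_l=0\text{ for all }l\ne i\},\qquad E_{ij}:=\{u_i>0,\ v_j>0\}\quad(i\ne j).
	\]
	On $E_i$ we have $\Phi_{y_i}(u,v)=-\Phi_{z_i}(u,v)=\beta_\delta(u_i-v_i)$, so that a.e.\ on $E_i$
	\[
		D=\beta_\delta'(u_i-v_i)\,A_i\nabla(u_i-v_i)\cdot\nabla(u_i-v_i)\ge0 .
	\]
	For $i\ne j$ let $\phi(r,s):=\Phi(re_i,se_j)=B_\delta(r)+B_\delta(s)+N_\delta(r)\beta_\eta(s)+\beta_\eta(r)N_\delta(s)$.
	Then a.e.\ on $E_{ij}$
	\[
		D=\phi_{rr}\,A_i\nabla u_i\cdot\nabla u_i+\phi_{ss}\,A_j\nabla v_j\cdot\nabla v_j
		+\phi_{rs}\big(A_i\nabla u_i\cdot\nabla v_j+A_j\nabla v_j\cdot\nabla u_i\big),
	\]
	with the derivatives of $\phi$ evaluated at $(u_i,v_j)$. Here
	\begin{align*}
		\phi_{rr}&=\beta_\delta'(r)(1-\beta_\eta(s))+\beta_\eta''(r)N_\delta(s)\ge-2\delta\norm{\beta_\eta''}_\infty,\\
		\phi_{rs}&=(1-\beta_\delta(r))\beta_\eta'(s)+\beta_\eta'(r)(1-\beta_\delta(s)),
	\end{align*}
	and $\phi_{ss}$ has the same lower bound as $\phi_{rr}$. Thus a.e.\ on $E_{ij}$
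	\[
		D^-\le C_\eta\big(\delta+\1_{\{0<u_i<2\delta\}}+\1_{\{0<v_j<2\delta\}}\big)\big(\abs{\nabla u_i}^2+\abs{\nabla v_j}^2\big),
	\]
	where $C_\eta$ does not depend on $\delta$. The claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kato}]
	Let $\ell\in\N$ and $\eta_1:=1$. Given $\eta_m$, we use Lemma~\ref{lem:entropy} to choose $\delta_m\in(0,\eta_m)$ with
	$\E(\Phi^{\delta_m,\eta_m})\ge\E_0-1/\ell$, and we set $\eta_{m+1}:=\delta_m/2$.
	The intervals $(\delta_m,2\eta_m)$ are pairwise disjoint. Hence, by \eqref{eq:defect}, the average
	\[
		\Phi:=\frac1\ell\sum_{m=1}^\ell\Phi^{\delta_m,\eta_m}
	\]
	satisfies \eqref{eq:pair} with $\varepsilon=1/\ell$. Lemma~\ref{lem:chain} gives
	\[
		\E_0-\frac1\ell\le\E(\Phi)\le\frac1\ell\sum_i(\mu_i+\nu_i)(\chi\zeta).
	\]
	Letting $\ell\to\infty$ we obtain $\E_0\le0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
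\section{Necessity}\label{sec:nec}

Let $\Omega\subset\R^n$ and $V$ be as in Section~\ref{sec:prelim}, with arbitrary $n\ge1$.
Our second main result shows that any violation of \eqref{eq:cycle}, however small, destroys uniqueness.

\begin{theorem}\label{thm:nonunique}
	Suppose that $(a_{ij})$ is not symmetrizable, and let $A_i=\Id$ and $f_i=0$ for all $i$.
	Then there exist $T,s_0>0$, a Lipschitz function $u^0\colon\Omega\to\Sigma$ with compact support and segregated solutions $u^s\in L^2(I;V)^k$, $\abs s\le s_0$, with the following properties.
	Each $u^s$ is continuous on $[0,T]\times\Omega$, and $u^s(t)\to u^0$ uniformly as $t\downarrow0$.
	No two of them coincide on any time interval $(0,\varepsilon)$.
\end{theorem}

Together with Theorem~\ref{thm:contraction} we obtain a characterization.

\begin{corollary}\label{cor:dichotomy}
	Fix $\Omega$ and $V$. Segregated solutions in $L^2(I;V)^k$ are determined by their initial values, for every choice of $T$, $A_i$ and $f_i$, if and only if \eqref{eq:cycle} holds.
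\end{corollary}

We distribute the nodal regions of one caloric function among three species, with weights that change by a fixed factor in each cycle.
This correspondence was used by Terracini, Verzini and Zilio \cite{TVZ19} for the sectors around a stationary junction in the plane.
In our construction the nodal regions are nested around a point of the initial time slice.
The weights tend to zero at this point, so that adding a multiple of the heat kernel does not change the initial value.

We write $r:=(\abs x^2+t)^{1/2}$ and $X:=(\R_+\times\R^n)\setminus\{(0,0)\}$.

\begin{lemma}\label{lem:caloric}
	For every $\omega>0$ there exists a smooth function $H\colon X\to\C$ such that $e^H$ solves the heat equation and
	\[
		\abs{H+(n+\ii\omega)\log r}\le C,\qquad\abs{\nabla H}\le C/r .
	\]
\end{lemma}
\begin{proof}
	Let $p:=(n+\ii\omega)/2$ and $F(y):={}_1F_1(p;\frac n2;-\frac14\abs y^2)$ for $y\in\R^n$.
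	Kummer's equation gives $\Delta F+\frac12y\cdot\nabla F+pF=0$, that is,
	\begin{equation}\label{eq:profile}
		\dv\big(e^{\abs y^2/4}\nabla F\big)+p\,e^{\abs y^2/4}F=0 .
	\end{equation}
	Hence $Z(t,x):=t^{-p}F(x/\sqrt t)$ solves the heat equation for $t>0$.
	The function $F$ is radial and $F(0)=1$.
	If it vanished on the boundary of a ball centered at $0$, then multiplying \eqref{eq:profile} by $\overline F$ and integrating over the ball would show that $p$ is real.
	So $F$ has no zeros.

	By \cite[13.1.5]{AS64}, $z^p\,{}_1F_1(p;\frac n2;-z)\to c:=\Gamma(\frac n2)/\Gamma(-\frac{\ii\omega}2)\ne0$ as $z\to+\infty$.
	Thus $Z$ extends continuously to $X$ by $Z(0,x)=c(\abs x^2/4)^{-p}$.
	These initial values are smooth for $x\ne0$, so $Z$ is smooth on $X$.
	Now $r^{2p}Z$ is a continuous function of $\abs x/r\in[0,1]$ without zeros.
	It therefore has a continuous logarithm $H_0$ which depends only on $\abs x/r$.
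	The function $H_0$ is bounded and smooth on $X$, and $\abs{\nabla H_0}\le C/r$ by scaling.
	We set $H:=H_0-2p\log r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonunique}]
	a) \emph{The weights.} Since \eqref{eq:cycle} fails, we can number the species so that
	\[
		\theta:=\frac{a_{21}a_{32}a_{13}}{a_{12}a_{23}a_{31}}<1 .
	\]
	For $m\in\Z$ let $[m]\in\{1,2,3\}$ be congruent to $m$ modulo $3$. We define $c_m>0$ by
	\begin{equation}\label{eq:weights}
		c_0=1,\qquad\frac{c_m}{c_{m-1}}=\frac{a_{[m][m-1]}}{a_{[m-1][m]}}\quad(m\in\Z).
	\end{equation}
	Then $c_{m+3}=\theta c_m$. Let $H$ be given by Lemma~\ref{lem:caloric} with $\omega:=3\pi(n+1)/\log(1/\theta)$.

	b) \emph{The caloric functions.} We may assume $0\in\Omega$.
	Let $\sigma\in C_c^\infty(\Omega;[0,1])$ be equal to $1$ near $0$, and set
	\[
		Y:=e^{\sigma H},\qquad\Theta:=\tfrac1\pi\Im(\sigma H),
	\]
	so that $\Im Y=\abs Y\sin(\pi\Theta)$. On $X\cap([0,1]\times\Omega)$ we have
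	\begin{equation}\label{eq:Y}
		C^{-1}r^{-n}\le\abs Y\le Cr^{-n},\qquad\abs{\nabla Y}\le Cr^{-n-1},\qquad\abs{\Theta+\tfrac\omega\pi\log r}\le C .
	\end{equation}
	Let $K$ be the heat kernel of $\R^n$, extended by $K(0,x)=0$ for $x\ne0$. Then $K\le Cr^{-n}$ and $\abs{\nabla K}\le Cr^{-n-1}$.
	For $\abs s\le1$ the function $g_s:=(\partial_t-\Delta)(\Im Y+s\sigma K)$ vanishes outside the support of $\nabla\sigma$.
	Hence it is bounded on $(0,1]\times\Omega$, uniformly in $s$.
	Let $R_s$ be the solution of $R_s'-\Delta_VR_s=-g_s$, $R_s(0)=0$.
	By the maximum principle $\abs{R_s}\le Ct$, and $R_s$ is continuous on $[0,1]\times\Omega$. The function
	\[
		U=U_s:=\Im Y+s\sigma K+R_s
	\]
	solves $U'=\Delta_VU$ for $t>0$, and $U(0,x)=\Im Y(0,x)$ for $x\ne0$.
	By \eqref{eq:Y} we can choose $s_0,T\in(0,1]$ such that
	\begin{equation}\label{eq:small}
		\abs{U-\Im Y}\le\tfrac12\abs Y\qquad(\abs s\le s_0,\ 0\le t\le T).
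	\end{equation}

	c) \emph{Definition of $u^s$.} The sets $O_m:=\{\abs{\Theta-m}<\frac23\}$, $m\in\Z$, form a relatively open cover of $X\cap([0,T]\times\Omega)$, and only consecutive ones intersect. We set
	\begin{equation}\label{eq:fold}
		u=u^s:=c_m\big((-1)^mU\big)^+e_{[m]}+c_{m-1}\big((-1)^mU\big)^-e_{[m-1]}\quad\text{on }O_m
	\end{equation}
	and $u(0,0):=0$.
	Where $\frac13\le\Theta-m\le\frac23$ we have $(-1)^m\Im Y\ge\frac{\sqrt3}2\abs Y$, and so $(-1)^mU>0$ by \eqref{eq:small}.
	Thus on $O_m\cap O_{m+1}$ both definitions give $c_m\abs Ue_{[m]}$, and $u$ is well defined with values in $\Sigma$.

	By \eqref{eq:Y} and the choice of $\omega$, we have $c_m+c_{m-1}\le C\theta^{m/3}\le Cr^{n+1}$ on $O_m$. Consequently
	\begin{equation}\label{eq:bounds}
		\abs u\le Cr,\qquad\abs{\nabla u}\le C(1+\abs{\nabla R_s}).
	\end{equation}
	Choose a nonnegative $\xi\in C_c^\infty(-\frac23,\frac23)$ with $\sum_m\xi(\cdot-m)=1$, and let $\xi_m:=\xi(\Theta-m)$.
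	Outside any neighborhood of $(0,0)$ only finitely many $\xi_m$ are nonzero, and they are smooth with bounded derivatives.
	Writing $u=\sum_m\xi_mu$ and using \eqref{eq:bounds}, we see that $u$ is bounded and continuous, that $u\in L^2(I;V)^k$, and that $u(t)\to u^0:=u(0)$ uniformly.
	The function $u^0$ does not depend on $s$, vanishes where $\sigma=0$, and is Lipschitz by \eqref{eq:bounds}.
	By \eqref{eq:fold}, $u^s$ determines $U_s$. For $s\ne s'$ the difference $U_s-U_{s'}$ is unbounded near $(0,0)$, so $u^s$ and $u^{s'}$ differ on every interval $(0,\varepsilon)$.

	d) \emph{The inequalities.} Since $U'=\Delta_VU$ for $t>0$, Lemma~\ref{lem:kato} gives
	\[
		\lambda(\varphi):=\int_Q(U^+\partial_t\varphi-\nabla U^+\cdot\nabla\varphi)=\int_Q(U^-\partial_t\varphi-\nabla U^-\cdot\nabla\varphi)\ge0
	\]
	for $\varphi\in\Test(V)$. Each such $\varphi$ is a finite sum of the functions $\xi_m\varphi\in\Test(V)$. By \eqref{eq:fold},
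	\[
		\mu_{[m]}(\xi_m\varphi)=c_m\lambda(\xi_m\varphi),\qquad\mu_{[m-1]}(\xi_m\varphi)=c_{m-1}\lambda(\xi_m\varphi),
	\]
	and $\mu_j(\xi_m\varphi)=0$ for all other $j$.
	In view of \eqref{eq:weights}, the inequalities \eqref{eq:S} hold for each $\xi_m\varphi$, and hence for $\varphi$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The strong competition limit}\label{sec:limit}

Let $\Omega$, $V$, $A_i$, $f_i$ and $a_{ij}$ be as in Section~\ref{sec:prelim}.
For $\kappa>0$ and an initial value in $L^\infty(\Omega;[0,R_0]^k)$, the system \eqref{eq:LV} has a unique bounded nonnegative solution
$u^\kappa\in(H^1(I;V')\cap L^2(I;V))^k$, and $u_i^\kappa\le R_0e^{Lt}$.
Indeed, in the system for $e^{-Lt}u^\kappa$ the $i$-th reaction term is nonpositive and vanishes with the $i$-th component.
Composed with the projection onto $[0,R_0]^k$, the reaction terms become globally Lipschitz.
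The resulting problem has a unique solution by \cite[Proposition~5.1]{Die16}, and this solution stays in $[0,R_0]^k$ by the invariance criterion \cite[Corollary~3.3]{Die16}.

If the species overlap initially, there is an initial layer.
Let $(S_\tau)_{\tau\ge0}$ be the semiflow on $\R_+^k$ of the equation $\dot y=F(y)$, where $F_i(y):=-y_i\sum_{j\ne i}a_{ij}y_j$.
All components are nonincreasing along it, so $\Pi y:=\lim_{\tau\to\infty}S_\tau y$ exists and is a zero of $F$.
Thus $\Pi y\in\Sigma$, and $\Pi y=y$ for $y\in\Sigma$.

\begin{theorem}\label{thm:limit}
	Suppose that the initial values $u^\kappa(0)$ are nonnegative, uniformly bounded and converge to $u^0$ in $L^1(\Omega)^k$ as $\kappa\to\infty$.
	Then every sequence $\kappa\to\infty$ has a subsequence along which $u^\kappa$ converges in $L^2(Q)^k$ to a segregated solution $u\in L^2(I;V)^k$ with initial value $\Pi u^0$.
	If $(a_{ij})$ is symmetrizable, then this solution is unique and the whole family converges to it.
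\end{theorem}

The compactness argument is the usual one; see \cite{DHMP99} for $k=2$.

\begin{proof}
	a) Testing the $i$-th equation with $u_i^\kappa$ shows that $u^\kappa$ is bounded in $L^2(I;V)^k$ and that $e^{-Lt}\norm{u_i^\kappa(t)}_{L^2}$ is nonincreasing.
	Testing with $\psi\in V_+$ gives $\kappa\int_Qu_i^\kappa u_j^\kappa\psi\le C_\psi$ for $i\ne j$.
	Hence $\partial_tu_i^\kappa$ is bounded in $L^1(I;H^{-n}(B))$ for every ball $B$ with $\overline B\subset\Omega$.
	By the Aubin--Lions lemma \cite[Corollary~4]{Sim87} and the uniform bound, a subsequence converges to some $u$ in $L^2(Q)^k$, weakly in $L^2(I;V)^k$, and in $L^2(\Omega)^k$ for all $t$ outside a null set $\mathcal N$.
	The limit has values in $\Sigma$.
	The functionals belonging to $u^\kappa$ are
	\[
		\mu_i^\kappa(\varphi)=\kappa\sum_{j\ne i}a_{ij}\int_Qu_i^\kappa u_j^\kappa\varphi .
	\]
	They satisfy \eqref{eq:S} and converge to $\mu_i(\varphi)$. So $u$ is a segregated solution.

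	b) We show that there are $t_\kappa\to0$ with $u^\kappa(t_\kappa)\to z:=\Pi u^0$ in $L^2(\Omega)^k$.
	Let all $u^\kappa$ take values in $[0,R]^k$, and let $C_0$ be a Lipschitz constant of $F$ on this cube.
	For $g\in C_c^\infty(\Omega;[0,R]^k)$, the function $y(t):=S_{\kappa t}g$ lies in $C^1([0,T];V)^k$ and satisfies $y'=\kappa F(y)$.
	Since $-A_i\nabla u_i^\kappa\cdot\nabla(u_i^\kappa-y_i)\le\frac{M^2}{4\alpha}\abs{\nabla y_i}^2$, we obtain
	\[
		\frac12\frac{\mathrm d}{\mathrm dt}\norm{u^\kappa-y}_{L^2}^2\le C_0\kappa\norm{u^\kappa-y}_{L^2}^2+C\big(1+\norm{\nabla y}_{L^2}^2\big).
	\]
	For fixed $\tau>0$ the last term is bounded on $[0,\tau/\kappa]$ independently of $\kappa$. By Gronwall's lemma,
	\[
		\limsup_{\kappa\to\infty}\norm{u^\kappa(\tau/\kappa)-S_\tau g}_{L^2}\le e^{C_0\tau}\norm{u^0-g}_{L^2}.
	\]
	Letting $g\to u^0$, we find $u^\kappa(\tau/\kappa)\to S_\tau u^0$.
	It remains to take $t_\kappa=\tau_\kappa/\kappa$ with $\tau_\kappa\to\infty$ slowly enough.

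	c) For $y\in\R^k$ let $\hat y_i:=y_i-\sum_{j\ne i}\frac{a_{ij}}{a_{ji}}y_j$.
	The competition terms make a nonnegative contribution to $\partial_t\hat u_i^\kappa$.
	We integrate from $t_\kappa$ to $t\notin\mathcal N$ and pass to the limit. With the bounds from a) this gives
	\[
		\int_\Omega(\hat u_i(t)-\hat z_i)\psi\ge-C\sqrt t\,\norm\psi_{H^1}\quad(\psi\in V_+),\qquad
		\norm{u_i(t)}_{L^2}\le e^{Lt}\norm{z_i}_{L^2}.
	\]
	Let $y$ be a weak cluster point of $u(t)$ in $L^2(\Omega)^k$ as $t\downarrow0$, $t\notin\mathcal N$.
	Then $y\ge0$ and $y_i\ge\hat y_i\ge\hat z_i$. Since $z$ has values in $\Sigma$, it follows that $y_i\ge\hat z_i^+=z_i$.
	The norm estimate now forces $y=z$ and strong convergence. Thus $u$ has the initial value $z$.

	The last assertion follows from Theorem~\ref{thm:contraction}.
\end{proof}

One might hope that the passage to the limit singles out one of the solutions from Section~\ref{sec:nec}.
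This is not so if the initial values are allowed to vary slightly with $\kappa$.

\begin{proposition}\label{prop:attained}
	In the situation of Theorem~\ref{thm:nonunique} let $\abs s\le s_0$.
	Then there are solutions $u^\kappa$ of \eqref{eq:LV} with $\Sigma$-valued initial values such that $u^\kappa(0)\to u^0$ uniformly and $u^\kappa\to u^s$ in $L^2(Q)^k$.
\end{proposition}
\begin{proof}
	Let $u:=u^s$ and $t_0\in I$. We claim that $u$ is the only segregated solution in $L^2(t_0,T;V)^k$ with initial value $u(t_0)$.
	Given this, Theorem~\ref{thm:limit} shows that the solutions of \eqref{eq:LV} with initial value $u(t_0)$ converge to $u(t_0+\cdot)$ on $(0,T-t_0)$.
	The proposition then follows by letting $t_0=t_0(\kappa)$ tend to $0$ slowly enough.

	We use the notation of Section~\ref{sec:nec}.
	The sets $C_m:=\{t_0\le t\le T,\ \frac13\le\Theta-m\le\frac23\}$ are compact in $[t_0,T]\times\Omega$, and only finitely many are nonempty.
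	On $C_m$ we have $\hat u_{[m]}=u_{[m]}>0$.
	Let $t_1\in[t_0,T)$ and let $v\in L^2(t_1,T;V)^k$ be a segregated solution with initial value $u(t_1)$.
	By \eqref{eq:S}, $\hat v_i$ is a supersolution of the heat equation, so the comparison principle gives
	\[
		v_i(t)\ge\hat v_i(t)\ge e^{(t-t_1)\Delta_V}\hat u_i(t_1).
	\]
	Since $u$ is bounded and continuous, the right-hand side tends to $\hat u_i(t_1)$ as $t\downarrow t_1$, uniformly on compact subsets of $\Omega$ and uniformly in $t_1$.
	Hence there is $\tau>0$, independent of $t_1$, such that for all $m$ we have $v_{[m]}>0$ a.e.\ on the part of $C_m$ where $t_1<t<t_1+2\tau$.
	From now on we consider only these times.

	The derivatives of $\xi_m$ vanish outside $C_m\cup C_{m-1}$.
	For $j\notin\{[m],[m-1]\}$ we have $v_j=0$ on this set.
	So $\xi_mv_j$ is a nonnegative subsolution of the heat equation with initial value $0$, and it vanishes.
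	Thus $v_j=0$ on $O_m$, and \eqref{eq:S} and \eqref{eq:weights} yield
	\[
		c_m^{-1}\nu_{[m]}(\xi_m\varphi)=c_{m-1}^{-1}\nu_{[m-1]}(\xi_m\varphi)\qquad(\varphi\in\Test(V)).
	\]
	Define $W:=(-1)^m(v_{[m]}/c_m-v_{[m-1]}/c_{m-1})$ on $O_m$.
	These definitions agree on $O_m\cap O_{m+1}\subset C_m$, and $W=\sum_m\xi_mW$ has values in $V$.
	Summing the last identity over $m$ with the signs $(-1)^m$, we see that $W'=\Delta_VW$.
	Since $W$ has the initial value $U(t_1)$, we get $W=U$, and hence $v=u$ for $t_1<t<t_1+2\tau$.
	Applying this with $t_1=t_0,t_0+\tau,t_0+2\tau,\dots$ proves the claim.
\end{proof}

We do not know whether the family $u^\kappa$ can diverge for an initial value that is independent of $\kappa$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The stationary problem}\label{sec:stationary}

Let $V=H^1_0(\Omega)$ and $f_i=0$, and let the matrices $A_i$ be constant.
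A \emph{stationary solution} is a segregated solution that does not depend on $t$.
Two of them have the same boundary values if their difference lies in $H^1_0(\Omega)^k$.
Part (a) of the next theorem extends the uniqueness theorems of \cite{WZ10, AB17} to different anisotropic diffusions as considered in \cite{ST23}.

\begin{theorem}\label{thm:stationary}
	\begin{itemize}
		\item[(a)] If $(a_{ij})$ is symmetrizable and $\Omega$ is of class $C^2$, then a stationary solution is determined by its boundary values.
		\item[(b)] If $(a_{ij})$ is not symmetrizable and $A_i=\Id$, then on a suitable annulus in $\R^2$ there is a continuum of Lipschitz stationary solutions with the same boundary values.
	\end{itemize}
\end{theorem}
\begin{proof}
	(a) Let $u$ and $v$ be stationary solutions with the same boundary values and let $w_i:=\gamma_i\abs{u_i-v_i}$.
	Choose $R$ such that $q(x):=R^2-\abs x^2$ is positive on $\overline\Omega$.
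	We apply Theorem~\ref{thm:kato} with $L=0$ and $\zeta=q\zeta_m$, where $\zeta_m$ is as in case (c) of Theorem~\ref{thm:contraction}.
	The proof of \eqref{eq:cutoff} also applies to the matrices $qA_i$. Letting $m\to\infty$ we therefore obtain
	\[
		0\ge\sum_i\int_\Omega A_i\nabla w_i\cdot\nabla q=2\sum_i\operatorname{tr}(A_i)\int_\Omega w_i .
	\]
	Hence $u=v$.

	(b) Let $\theta$ and $c_m$ be as in Section~\ref{sec:nec}, let $\omega:=\frac1\pi\log(1/\theta)$ and
	$\Omega:=\{z\in\C:1<\abs z<e^{\pi/\omega}\}$.
	On the universal cover of $\overline\Omega$ we set
	\[
		Y:=z^{3-\ii\omega},\qquad\Theta:=\tfrac1\pi\big(3\arg z-\omega\log\abs z\big),\qquad U:=\Im\big(Y+sz^{-\ii\omega}\big).
	\]
	The function $U$ is harmonic, and $\abs{U-\Im Y}\le\frac12\abs Y$ for $\abs s\le\frac12$.
	So \eqref{eq:fold} defines a locally Lipschitz function $u^s$ with values in $\Sigma$.
	One turn around the origin increases $\Theta$ by $6$ and multiplies $U$ by $e^{2\pi\omega}=\theta^{-2}$.
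	Since $c_{m+6}=\theta^2c_m$, the function $u^s$ descends to $\overline\Omega$.
	The inequalities \eqref{eq:S} hold locally by step d) of the proof of Theorem~\ref{thm:nonunique}, and hence on $\Omega$.
	Finally, $\Im z^{-\ii\omega}=-e^{\omega\arg z}\sin(\omega\log\abs z)$ vanishes on $\partial\Omega$ and nowhere in $\Omega$.
	Thus the $u^s$ are distinct and have the same boundary values.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An example}\label{sec:example}

We finish with $k$ species in a closed habitat whose properties vary in space and time.
Let $\Omega\subset\R^n$ be open and bounded and let $V=H^1(\Omega)$.
Let $d_i\colon Q\to[\alpha,M]$ and $b_i\colon Q\to[0,L]$ be measurable.
Suppose that species $i$ has a sensitivity $p_i>0$ and an aggressiveness $q_i>0$, and consider
\begin{equation}\label{eq:example}
	\partial_tu_i-\dv(d_i\nabla u_i)=b_iu_i(1-u_i)-\kappa p_iu_i\sum_{j\ne i}q_ju_j
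\end{equation}
with no-flux boundary conditions.

\begin{proposition}
	For every $u^0\in L^\infty(\Omega;\Sigma)$ the solutions of \eqref{eq:example} with initial value $u^0$ converge in $L^2(Q)^k$ as $\kappa\to\infty$.
	The limit depends on $p_i$ and $q_i$ only through the quotients $\gamma_i:=q_i/p_i$, and the limits for two initial values satisfy \eqref{eq:contraction}.
\end{proposition}
\begin{proof}
	The functions $f_i(r)=b_ir(1-r)$ satisfy $f_i(r)-f_i(s)=b_i(r-s)(1-r-s)\le L(r-s)$ for $0\le s\le r$.
	For $a_{ij}=p_iq_j$ the matrix $\gamma_ia_{ij}=q_iq_j$ is symmetric, and \eqref{eq:S} involves only the quotients $a_{ij}/a_{ji}=\gamma_j/\gamma_i$.
	The claim follows from Theorems~\ref{thm:limit} and~\ref{thm:contraction}.
\end{proof}

In contrast, the cyclic competition of three species given by $a_{12}=a_{23}=a_{31}=p$ and $a_{21}=a_{32}=a_{13}=q$ satisfies \eqref{eq:cycle} only if $p=q$.
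For all $p\ne q$, Theorem~\ref{thm:nonunique} applies.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
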